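\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pb}{\overline{\Phi}}
\begin{document}

\noindent{\sffamily\bfseries\Large Two-sided inference about versions of treatment at the one-sided price}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsf{Abstract. When a treatment or control condition may exist in several versions, Hasegawa, Deshpande, Small and Rosenbaum report the usual interval for a constant effect, together with a longer interval that covers the effects of all versions. The longer interval uses the two-sided multiplier, $z_{\alpha/2}$. We show that the one-sided multiplier, $z_\alpha$, may be used at both ends whenever the estimated effects are close enough to one another. The new interval keeps both coverage guarantees, leaves the primary analysis untouched, and is contained in the old interval in every sample. In the normal model with equal variances, an explicit rule is given for any number of versions and any common correlation in $[0,1)$. With three or more independent estimates and no real differences among versions, 1.645 replaces 1.960 in more than half of all samples, and in nearly all samples when there are many versions. We also determine the best multiplier that any valid procedure can use with probability tending to one. As $\alpha\to0$, its tail area is asymptotic to $\alpha/2$ for two versions and to $\alpha$ for three or more. As the number of versions grows, we find the exact constant for each correlation. A calibration step makes the method exact under randomization, and a companion rule applies in sensitivity analyses.}

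\section{What must be paid to allow for versions of treatment?}

Hasegawa et al.\ (2020) compared men who played high school football with men who did not. Some controls played another sport and some played none, so the control condition came in two versions. Their proposal was to report two intervals. The first, $\I_c$, is the conventional interval that ignores versions. The second, $\I_v$, is the shortest interval containing $\I_c$ and the conventional interval for each version. If the versions have the same effect, both intervals cover it with probability at least $1-\alpha$. If not, $\I_v$ still covers all of the effects with that probability.

The primary analysis pays nothing for this, but the second interval pays a good deal. It reserves an error rate of $\alpha/2$ for missing the smallest effect and another $\alpha/2$ for missing the largest. Both reserves are needed only if the smallest and largest effects each stand well apart from the others, and then the estimates will seldom agree. An investigator who speaks of versions, rather than of different treatments, expects the estimates to agree.

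We therefore study a rule with two steps. If the range of the estimates is at most a threshold, build the second interval from 90\% intervals for the separate versions; otherwise, build it from 95\% intervals as before. Choosing an interval after a preliminary look at the data usually destroys its coverage. With the thresholds in \S\ref{secMain}, coverage remains at least 95\% for every configuration of effects.

In \S\ref{secBest} we ask whether any procedure could do better, and obtain matching bounds. With two versions, $\I_v$ can be shortened, but only modestly. With three or more, the correction for having two ends can be removed in the typical sample. These calculations use the normal model that describes large matched studies. Finite-sample randomization inference and sensitivity analysis are discussed in \S\ref{secExact} and \S\ref{secSens}.

\section{Review of inference with versions of treatment}\label{secReview}

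There are $K\ge2$ versions with constant additive effects $\tau_1,\ldots,\tau_K$, whose extremes are $\tau_{\min}$ and $\tau_{\max}$. Write $\Delta=\tau_{\max}-\tau_{\min}$. Inverting randomization tests for version $k$ gives limits $L_k(\gamma)$ and $U_k(\gamma)$, respectively nondecreasing and nonincreasing in $\gamma$, with
\begin{equation}\label{eqLimits}
\Pr\{L_k(\gamma)>\tau_k\}\le\gamma,\qquad \Pr\{U_k(\gamma)<\tau_k\}\le\gamma .
\end{equation}
Proposition 1 of Hasegawa et al.\ (2020) is stated for $K=2$, but its proof works for any $K$. The limit $\min_kL_k(\gamma)$ exceeds $\tau_{\min}$ only if the limit for the version with the smallest effect does so, and this has probability at most $\gamma$. This is the intersection-union argument of Lehmann (1952) and Berger (1982). Using it at both ends with $\gamma=\alpha/2$, and adjoining $\I_c$, gives $\I_v$.

The \emph{error} of a random interval is the probability that it fails to contain $[\tau_{\min},\tau_{\max}]$. Its \emph{size} is the supremum of the error over all effects, and it is \emph{valid} if its size is at most $\alpha$. Any valid interval, once enlarged to contain $\I_c$, can serve as the second interval.

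For independent normal estimates, the problem of finding a valid interval was posed by Tukey. Fraser (1952) gave conservative solutions and showed that, under mild regularity conditions, no interval has constant coverage. Ye et al.\ (2024) give bootstrap intervals for such a range of parameters. Imbens and Manski (2004) and Bei (2023) shorten intervals for a single point in an identified set, which is a weaker requirement than covering the whole set.

\section{A shorter interval for versions of treatment}\label{secMain}

\subsection{Structure of the problem}\label{ssStructure}

Until \S\ref{secExact}, the estimated effects, in units of their common standard error, are
\begin{equation}\label{eqModel}
X_k=\tau_k+\sqrt{\rho}\,Z_0+\sqrt{1-\rho}\,Z_k,\qquad k=1,\ldots,K,
\end{equation}
where $Z_0,\ldots,Z_K$ are independent standard normal variables and $\rho\in[0,1)$ is known. If the versions are studied in disjoint matched sets, then $\rho=0$. If each set contains one treated individual and one control of each version, then $\rho=1/2$. In proofs, unless stated otherwise, we label the versions so that $\tau_1=\tau_{\min}$ and $\tau_K=\tau_{\max}$.

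Write $\Pb=1-\Phi$ and $\Pb(z_\gamma)=\gamma$. Throughout, $0<\alpha\le0.05$ and
\[
c_1=z_\alpha,\qquad c_2=z_{\alpha/2},\qquad \eta=c_2-c_1,\qquad G(t)=\max\{2\Phi(t)-1,0\}.
\]
The normal hazard $\lambda=\phi/\Pb$ is increasing and convex, with $\lambda(x)>x$ and $\lambda'<1$ (Sampford 1953). Because $\int_{c_1}^{c_2}\lambda=\log2$, the gap $\eta$ increases with $\alpha$. Also $\lambda(c_1)\ge c_2$, since these are the mean and the median of the normal tail beyond $c_1$, whose density is decreasing. Hence
\begin{equation}\label{eqFacts}
c_2\ge1.959,\qquad \eta\le0.316,\qquad c_2\eta\le\log2 .
\end{equation}

Let $W=\max X_k-\min X_k$ and $\Hh(c)=[\min X_k-c,\ \max X_k+c]$. In model (\ref{eqModel}), $\I_c$ is $\overline X\pm c_2\{\rho+(1-\rho)/K\}^{1/2}$, and $\I_v=\Hh(c_2)$. For $c\le d$ and $d\ge c_2$, define
\[
\J(c,R,d)=\begin{cases}\Hh(c)&\text{if }W\le R,\\ \Hh(d)&\text{if }W>R,\end{cases}
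\qquad\qquad \J(c,R)=\J(c,R,c_2).
\]
Then $\J(c,R)\subseteq\I_v$ in every sample.

Three simple facts will be used repeatedly. First, the error of $\Hh(d)$ is at most $\alpha-\omega$, where
\[
\omega=\Pr(X_1-\tau_1>c_2,\ X_K-\tau_K<-c_2)>0 .
\]
Second, if the error of $\J(c,R,d)$ is below $\alpha$ for every configuration, then so is its size. Indeed, the error is continuous, is unchanged by a common shift, and is at most $\alpha-\omega+o(1)$ as $\Delta\to\infty$. Third, deleting versions can only shrink $\J(c,R,d)$, so a rule that is valid for $K$ versions is valid for more than $K$.

The next lemma shows that, for any $K$, the exact size is a supremum over just two parameters.

\begin{lemma}\label{lemLFC}
The error of $\J(c,R,d)$ does not decrease when $\tau_2,\ldots,\tau_{K-1}$ are replaced by their mean.
\end{lemma}

\begin{proof}
Marshall and Olkin (1974) show that if $T$ has a Schur-concave density and the set $A$ has a Schur-concave indicator, then $\Pr(T+\theta\in A)$ is Schur-concave in $\theta$. The errors in (\ref{eqModel}) have such a density. Let $A$ be the set of samples in which $\J(c,R,d)$ fails to contain the fixed interval $[\tau_1,\tau_K]$. If $x$ is majorized by $x'$, then $[\min x_k,\max x_k]\subseteq[\min x_k',\max x_k']$, so $x'\in A$ implies $x\in A$. Finally, averaging the middle effects gives a majorized vector with the same extremes.
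\end{proof}

\subsection{Inference with the one-sided multiplier at both ends}

For $K\ge3$, define $b_K$ by $G(b_K)^{K-2}=1/2$, and set $R_K=2b_K+\eta$.

\begin{proposition}\label{propMain}
The interval $\J(z_\alpha,R)$ has size less than $\alpha$ in each of the following cases:
\begin{itemize}
\item[(a)] $K\ge2$, $0\le\rho<1$ and $R=(1-\rho)^2\eta/2$;
\item[(b)] $K\ge3$, $\rho=0$ and $R=R_K$.
\end{itemize}
Consequently, the shortest interval $\I_s$ containing $\I_c$ and $\J(z_\alpha,R)$ satisfies $\I_c\subseteq\I_s\subseteq\I_v$, and is strictly shorter than $\I_v$ when $W\le R$. If all effects equal $\tau$, then $\Pr(\tau\in\I_c\subseteq\I_s)\ge1-\alpha$. Whatever the effects, $\Pr([\tau_{\min},\tau_{\max}]\subseteq\I_s)\ge1-\alpha$.
\end{proposition}

\begin{proof}[Proof of (a)]
It suffices to take $K=2$. Put $r^2=(1-\rho)/2$, $s^2=(1+\rho)/2$, $\delta=\Delta/2$, $a=c_2-\delta$ and $\epsilon=R/2=r^4\eta\le0.079$. If $a<-\epsilon$ and $W\le R$, then even $\Hh(c_2)$ is shorter than $\Delta$. So for $a<-\epsilon$ the error equals that of $\Hh(c_2)$, which is below $\alpha$.

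Suppose $a\ge-\epsilon$. The variables $Y=\overline X-\tau_1-c_2\sim N(-a,s^2)$ and $V=(X_2-X_1)/2\sim N(\delta,r^2)$ are independent. The event $X_1-\tau_1>c_2$ is $Y>V$, and the lower end of $\Hh(c_2)$ exceeds $\tau_1$ when $Y>|V|$. So the lower end of $\J(c_1,R)$ exceeds $\tau_1$ with probability $\alpha/2-\Pr(\mathcal S)+\Pr(\mathcal E)$, where
\[
\mathcal S=\{V<Y\le|V|\},\qquad \mathcal E=\{|V|\le\epsilon,\ |V|-\eta<Y\le|V|\}.
\]
The upper end is symmetric, so it suffices to show $\Pr(\mathcal E)<\Pr(\mathcal S)$. The density of $(Y,V)$ is
\[
f_0\exp\left(-\frac{ay}{s^2}-\frac{y^2}{2s^2}+\frac{\delta v}{r^2}-\frac{v^2}{2r^2}\right),
\]
where $f_0$ is its value at the origin.

On $\mathcal S$, substitute $v=-r^2t$, apply Jensen's inequality to the integral over $|y|\le r^2t$, and use $r^2\le1/2\le s^2$. Then apply Jensen's inequality again, with the gamma density $c_2^2te^{-c_2t}$. This gives
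\[
\frac{\Pr(\mathcal S)}{f_0}\ge2r^4\int_0^\infty te^{-\delta t-t^2/3}\,dt
\ge\frac{2r^4}{c_2^2}\exp\left(\frac{2a}{c_2}-\frac2{c_2^2}\right)
\ge0.59\,\frac{2r^4}{c_2^2}\,e^{2a/c_2}.
\]
The set $\mathcal E$ has area $2r^4\eta^2$. On it, $-ay/s^2$ is at most $2a\eta$ if $a\ge0$, and at most $2\epsilon^2$ if $a<0$. By (\ref{eqFacts}), it is at most $2a/c_2+0.1$ in both cases. Since $\delta\epsilon/r^2\le0.36$, the average of $e^{\delta v/r^2}$ over $|v|\le\epsilon$ is at most $1.03$. Therefore
\[
\frac{\Pr(\mathcal E)}{f_0}\le1.03\,e^{0.1}(\log2)^2\,\frac{2r^4}{c_2^2}\,e^{2a/c_2}\le0.55\,\frac{2r^4}{c_2^2}\,e^{2a/c_2},
\]
as required.
\end{proof}

\begin{proof}[Proof of (b)]
Let $Z=X_1-\tau_1$, $Z'=\tau_K-X_K$, $S=Z+Z'$ and $y=\Delta-R$. Then $W\le R$ implies $S\ge y$. So the rule can err only if $S\ge y$ and $\Hh(c_1)$ errs, or $S<y$ and $\Hh(c_2)$ errs.

The interval $\Hh(c_i)$ errs at its lower end only if $Z>c_i$ and all $K-2$ middle estimates exceed $\tau_1+c_i$. It errs at its upper end only if $Z'>c_i$ and all middle estimates are below $\tau_K-c_i$. The middle estimates satisfy both requirements with probability at most $\pi_i=G(\Delta/2-c_i)^{K-2}$, and they are independent of $(Z,Z')$. Hence, for any event $D$ defined symmetrically in terms of $Z$ and $Z'$,
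\[
\Pr\{D,\ \Hh(c_i)\text{ errs}\}\le\Pr(D,\ Z>c_i)+\pi_i\Pr(D,\ Z'>c_i\ge Z).
\]
Apply this to $D=\{S\ge y\}$ with $i=1$, and to $D=\{S<y\}$ with $i=2$, obtaining
\begin{equation}\label{eqBasic}
\text{error}\le\alpha-Q+\pi_1Q_1+\pi_2Q_2,
\end{equation}
where
\begin{gather*}
Q=\Pr(c_1<Z\le c_2,\ S<y),\\
Q_1=\Pr(Z'>c_1\ge Z,\ S\ge y),\qquad Q_2=\Pr(Z'>c_2\ge Z,\ S<y).
\end{gather*}
With $p=\Phi(y-c_2)$, we have $Q_2\le p\alpha/2\le Q$. Moreover, $Q_1+Q_2\le\alpha-Q$, because the events defining $Q_1$ and $Q_2$ and the mirror image of the event defining $Q$ are disjoint subsets of $\{Z'>c_1\}$. As $\pi_2\le\pi_1$, it follows that
\begin{equation}\label{eqSimple}
\text{error}\le\alpha(1+\pi_1)(1-p/2).
\end{equation}
So far $R$ has been arbitrary. Now take $R=R_K$ and consider three cases.

\emph{Case 1: $\Delta/2\ge b_K+c_2$.} Here $y\ge c_1+c_2$. An error requires either $\max(Z,Z')>c_2$, or else $(Z,Z')\in[c_1,c_2]^2$ with $S\ge c_1+c_2$. The first event has probability $\alpha-\alpha^2/4$, and the second has probability less than $\alpha^2/4$.

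\emph{Case 2: $b_K+c_1\le\Delta/2<b_K+c_2$.} Here $\pi_2\le1/2$ and $y\ge2c_2-3\eta$. By (\ref{eqFacts}), $p>\Phi(1)>0.84$ and $y/\sqrt2\ge c_2+0.14$. By symmetry,
\[
Q_1\le\tfrac12\Pr(S\ge y)\le\tfrac12\Pb(c_2+0.14)\le\tfrac{\alpha}{4}e^{-0.14c_2}\le0.77\,\tfrac{\alpha}{4}.
\]
So (\ref{eqBasic}) is at most $\alpha+(0.77-p)\alpha/4<\alpha$.

\emph{Case 3: $\Delta/2=b_K+c_1-x$ with $x>0$.} Here $p\ge\Phi(1-2x)$. Lemma \ref{lemCalc} in the Appendix gives $\pi_1\le2^{-\exp(3x/2)}$, and then $p>2\pi_1/(1+\pi_1)$. So (\ref{eqSimple}) is less than $\alpha$.
\end{proof}

Case 1 is the inequality of Simes (1986) for two independent $P$-values. The other two cases use the middle versions: unless the extreme effects are far apart, the interval for a middle version is likely to protect one end, which leaves the whole of $\alpha$ for the other.

\subsection{How often is the interval shorter?}

Suppose $\alpha=0.05$ and the versions do not differ. With two versions, the threshold in (a) is met in about 9\% of samples if $\rho=0$, and in about 3\% if $\rho=1/2$.

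The threshold in (b) is met in more than half of all samples, for every $K\ge3$. For $K\ge10$, Lemma \ref{lemCalc} gives
\[
\Pr(W\le R_K)\ge G(b_K+\eta/2)^K\ge2^{-\{K/(K-2)\}\exp(-3\eta/4)}>1/2 .
\]
For $K=3,4,5$, the medians of $W$ are 1.59, 1.98 and 2.26, while $R_K$ is 1.66, 2.42 and 2.84. For $6\le K\le9$, the median is below 2.92 and $R_K>3.1$; see the tables of Pearson and Hartley (1942). As $K\to\infty$, $W-2b_K\to0$ in probability, so $\Pr(W\le R_K)\to1$.

For a particular $K$, a larger threshold may be available. By (\ref{eqSimple}), any $R$ below
\begin{equation}\label{eqBetter}
2c_1-c_2+\inf_{t>0}\left[2t-\Phi^{-1}\left\{\frac{2G(t)^{K-2}}{1+G(t)^{K-2}}\right\}\right]
\end{equation}
is valid when $\rho=0$. Table \ref{tabR} gives approximate numerical values, which are not used in any proof.

\begin{table}[ht]
\centering
\caption{Thresholds below which 1.645 may replace 1.960 when $\rho=0$, with the approximate chance of meeting them if the versions do not differ.}\label{tabR}
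\medskip
\begin{tabular}{r|cc|cc}\hline
$K$&$R_K$&Chance&(\ref{eqBetter}), rounded down&Chance\\ \hline
3&1.66&0.53&2.1&0.70\\
5&2.84&0.74&3.3&0.87\\
10&3.78&0.82&4.3&0.93\\ \hline
\end{tabular}
\end{table}

\section{Comparison to all other valid intervals}\label{secBest}

The competitors in this section are arbitrary valid intervals in model (\ref{eqModel}). They need not be symmetric, monotone or equivariant, and they may be randomized. Write $\Pr_\tau$ for probability when all effects equal $\tau$. A sequence of intervals $\J$ has \emph{typical multiplier} $c$ if
\[
\inf_\tau\ \Pr\nolimits_\tau\{\J\subseteq\Hh(c)\}\to1 .
\]
Thus $\I_v$ has typical multiplier $z_{\alpha/2}$. We seek the smallest typical multiplier in two limits. In both, $\I_c$ lies in the relevant $\Hh(c)$ with probability tending to one, so adjoining $\I_c$ does not affect the answer.

\subsection{A fixed number of versions}

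\begin{proposition}\label{propSmall}
Fix $K\ge2$ and $\rho\in[0,1)$, and let $\alpha\to0$.
\begin{itemize}
\item[(i)] If $K\ge3$, then for each fixed $R>0$, the size of $\J(z_\alpha,R)$ is less than $\alpha$ for all small $\alpha$. Letting $R\to\infty$ slowly gives valid subintervals of $\I_v$ with typical multiplier $z_\alpha$.
\item[(ii)] If valid intervals have typical multiplier $c=c(\alpha)$, then $\limsup\Pb(c)/\alpha\le1$. If $K=2$, then $\limsup\Pb(c)/\alpha\le1/2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) It suffices to take $K=3$ and, by reflection, effects $(0,\mu,\Delta)$ with $0\le\mu\le\Delta/2$. Write $X_k=\tau_k+\rho X_1+N_k$ for $k=2,3$. The $N_k$ are independent of $X_1$ and have variance $\sigma^2=1-\rho^2$. Let $h=(1-\rho)c_1$, and take $\alpha$ small enough that $h\ge R+5$.

Suppose $\Delta<h+R+3$. Given $X_1>c_1$, the overshoot $X_1-c_1$ tends to zero in probability, so $X_k-c_1=\tau_k-h+N_k+o_p(1)$. Since $h-\mu\ge(h-R-3)/2\to\infty$, the lower end errs with probability at most $\Pr(X_1>c_1,X_2>c_1)=o(\alpha)$. By reflection of versions 1 and 3, the upper end errs with probability at most
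\[
\Pr(X_1>c_1,\ X_3>c_1)\le\alpha\left[\Phi\{(R+3)/\sigma\}+o(1)\right].
\]
These bounds are uniform in $\mu$ and $\Delta$, and their sum is eventually below $\alpha$.

Suppose instead that $\Delta\ge h+R+3$. Put $x_1=(\Delta-h-R-1)/\sigma$ and $x_2=(\Delta/2-h+1)/\sigma$. The error of $\Hh(c_2)$ is at most
\[
\alpha-\Pr(c_2<X_1\le c_2+1,\ X_2\le c_2)\le\alpha-(\alpha/4)\Pb(x_2).
\]
Shortening creates a new error at the lower end only if $X_1>c_1$ and $X_3\le c_2+R$, which has probability at most $\alpha\Pb(x_1)$. The same bound holds at the upper end. Now $x_1\ge\max(x_2,0)+2$, so $\Pb(x_1)\le2\Pb(2)\Pb(x_2)<\Pb(x_2)/8$, and the total error is below $\alpha$.

(ii) Replacing $c$ by $\max(c,z_{2\alpha})$, we may assume $c\to\infty$. Fix $M>0$, draw $\xi$ uniformly from $[0,1]$, and set
\[
\tau_1=\xi-(c+M),\qquad \tau_k=\xi-\rho(c+M)\quad(k\ge2).
\]
Let $T_k=X_k-\tau_k$, and write $T_k=\rho T_1+N_k$ for $k\ge2$. Given $A=\{T_1>c\}$, the overshoot $\zeta=T_1-c$ tends to zero in probability and is independent of $\xi$ and the $N_k$. Moreover,
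\[
X_1=\xi-M+\zeta,\qquad X_k=\xi-\rho M+N_k+\rho\zeta .
\]
Translation is continuous in $L^1$, so the law of $X$ given $A$ converges in total variation to a fixed law with a Lebesgue density. That law is absolutely continuous with respect to $\Pr_0$, whence $\Pr\{\J\subseteq\Hh(c)\mid A\}\to1$. On $A$, the interval $\Hh(c)$ misses $\tau_1$ if every $N_k>-(1-\rho)M$. With $\epsilon_M=(K-1)\Pb\{(1-\rho)M\}$, validity therefore gives $\alpha\ge\Pb(c)\{1-\epsilon_M-o(1)\}$. Letting $M\to\infty$ proves the first claim.

If $K=2$, consider also $A'=\{T_2<-c\}$, writing $\zeta'=-c-T_2$ and $T_1=\rho T_2+N'$. Then
\[
X_1+(1+\rho)c=\xi-M+N'-\rho\zeta',\qquad X_2+(1+\rho)c=\xi-\rho M-\zeta'.
\]
The same argument, with $\Pr_{-(1+\rho)c}$ in place of $\Pr_0$, gives $\Pr\{\J\subseteq\Hh(c)\mid A'\}\to1$. On $A'$, the interval $\Hh(c)$ misses $\tau_2$ if $N'<(1-\rho)M$. Since $\rho\ge0$, we have $\Pr(A\cap A')\le\Pb(c)^2$. So $\alpha\ge2\Pb(c)\{1-\epsilon_M-o(1)\}$, proving the second claim.
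\end{proof}

\subsection{Many versions}

Now fix $\alpha$ and $\rho$, and let $K\to\infty$. Fix also $d\in[c_2,\infty]$, and consider valid intervals that are always contained in $\Hh(d)$. The choice $d=c_2$ demands containment in $\I_v$, while $d=\infty$ imposes no restriction.

Let $\nu=\sqrt{1-\rho}$, and let $Z_0,Z,Z'$ be independent standard normal variables. For $c\le d$ and real $u,w$, set $m=c$ if $Z>u$ and $Z'>w$, and set $m=d$ otherwise. Define
\begin{gather*}
e(c;u,w)=\Pr\left\{\sqrt\rho\,Z_0+\nu\min(Z,u)>m\ \text{ or }\ -\sqrt\rho\,Z_0+\nu\min(Z',w)>m\right\},\\
c^*=\min\Big\{c\le d:\ \sup_{u,w}e(c;u,w)\le\alpha\Big\}.
\end{gather*}
The minimum exists because $e$ is nonincreasing and right-continuous in $c$, the value $c_2$ qualifies, and $0$ does not.

\begin{proposition}\label{propMany}
\begin{itemize}
\item[(i)] Fix $0<\epsilon<1$, and let $R$ be the $1-\epsilon$ quantile of $W$ under $\Pr_0$. Then $\J(c^*,R,d)$ has size less than $\alpha$ for all large $K$. Letting $\epsilon\to0$ slowly gives valid intervals with typical multiplier $c^*$.
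\item[(ii)] No valid intervals contained in $\Hh(d)$ have a fixed typical multiplier $c<c^*$.
\item[(iii)] Always $c^*<z_{\alpha/2}$. If $\rho=0$, then $c^*=z_\alpha$ for every $d$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\beta=\sqrt{2\log K}$. The maximum of $K$ or $K-2$ independent standard normal variables is $\beta+o_p(1)$.

(i) By Lemma \ref{lemLFC} and a shift, we may take the middle effects to be zero. Condition on $Z_2,\ldots,Z_{K-1}$, whose minimum and maximum we denote by $Z_-$ and $Z_+$. Put
\[
Z=Z_1,\quad Z'=-Z_K,\quad u=Z_--\tau_1/\nu,\quad w=\tau_K/\nu-Z_+,\quad \delta=R/\nu-(Z_+-Z_-).
\]
Then
\[
\min X_k-\tau_1\le\sqrt\rho\,Z_0+\nu\min(Z,u),\qquad \tau_K-\max X_k\le-\sqrt\rho\,Z_0+\nu\min(Z',w).
\]
If $\delta<0$, then $W>R$, and the conditional error is at most $\alpha-\omega$. If $\delta\ge0$, then $W\le R$ implies $Z\ge u-\delta$ and $Z'\ge w-\delta$, so the conditional error is at most $e(c^*;u,w)+\min(1,\delta)$. The size is therefore at most
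\[
\alpha-\omega\Pr(\delta<0)+E\min(1,|\delta|).
\]
Here $\delta\to0$ in probability. Also $\Pr(\delta<0)\to\epsilon$, because deleting two of $K$ exchangeable observations changes the range with probability at most $4/K$. So the bound tends to $\alpha-\omega\epsilon$.

(ii) For $t>0$, let $\ell_t(y)=e^{ty-t^2/2}\,1\{y<\beta\}$. Then
\begin{equation}\label{eqMoments}
E\,\ell_t(Z)=\Pb(t-\beta),\qquad E\,\ell_t(Z)^2=e^{t^2}\,\Pb(2t-\beta)=o(K)\ \text{ uniformly in }t .
\end{equation}
Indeed, the second moment is at most $K^{0.72}$ for $t\le0.6\beta$. For larger $t$ it is at most $2K/\beta$, because $\Pb(x)\le\phi(x)/x$.

Suppose $\J\subseteq\Hh(d)$ is valid with typical multiplier $c\le d$, and let $B=\{\J\not\subseteq\Hh(c)\}$. Fix $u$ and $w$. Choose $i$ at random from the first half of the versions and $j$ from the second half. Set $\tau_i=-\nu(\beta+u)$ and $\tau_j=\nu(\beta+w)$, with all other effects zero. Write $Z=Z_i$, $Z'=-Z_j$ and $D=\{Z>u,\ Z'>w\}$. A change of measure for the variables $\tau_k/\nu+Z_k$ gives
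\[
\Pr(B\cap D)=E_0(1_B\Lambda_1\Lambda_2),
\]
where $\Lambda_1$ is the average of $\ell_{\beta+u}(-Z_k)$ over the first half and $\Lambda_2$ is the average of $\ell_{\beta+w}(Z_k)$ over the second. These averages are independent and, by (\ref{eqMoments}), have bounded second moments. Since $\Pr_0(B)\to0$, the Cauchy--Schwarz inequality gives $\Pr(B\cap D)\to0$. So $\J\subseteq\Hh(m)$ with probability tending to one. Finally,
\[
\min X_k-\tau_i=\sqrt\rho\,Z_0+\nu\min(Z,u)+o_p(1),
\]
and similarly at the upper end. Validity thus forces $e(c;u,w)\le\alpha$. As $u$ and $w$ were arbitrary, $c\ge c^*$.

(iii) If $\rho>0$ and $c\le c_2$, then $e(c;u,w)\le\alpha-\omega+(c_2-c)/\sqrt\rho$, so $c^*<c_2$.

Let $\rho=0$. If $c<c_1$, take $u\in(c,c_1)$ and let $w\to-\infty$; then $e(c;u,w)\ge\Pb(u)\Pb(w)$ eventually exceeds $\alpha$. For the converse we prove slightly more. Let $\psi(u)=\min\{1,\alpha/\Pb(u)\}$, and let $C$ be any independent random multiplier with $\Pr(C<u)\le\psi(u)$ for all $u$. The constant $c_1$ is an example. We claim that
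\begin{equation}\label{eqRandom}
E\,e(C;u,w)\le\alpha\quad\text{for all }u,w.
\end{equation}
By symmetry, assume $u\ge w$. If $u\le d$, the event defining $e$ requires $Z>u$ and $C<u$, which has probability at most $\Pb(u)\psi(u)\le\alpha$. If $u>d$, it requires $\max(Z,Z')>d$, which also has probability at most $\alpha$.
\end{proof}

The truncated likelihood ratio in (ii) is a standard device in the detection of sparse signals; see Ingster and Suslina (2003).

For independent estimates, we can go beyond the typical multiplier and find the best possible chance of excluding each false value of the effect. This is the classical measure of the accuracy of an interval (Pratt 1961). One procedure is asymptotically best at all false values at once.

\begin{proposition}\label{propEnvelope}
Let $\rho=0$ and $K\to\infty$. Every sequence of valid intervals satisfies
\[
\Pr\nolimits_\tau(t\notin\J)\le\psi\big(|t-\tau|-\sqrt{2\log K}\big)+o(1),
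\]
uniformly in $t$ and $\tau$. There are valid randomized intervals with $\I_c\subseteq\J\subseteq\I_v$ that attain this bound, uniformly over $|t-\tau|\ge t_0$, for each $t_0>0$.
\end{proposition}

\begin{proof}
Take $\tau=0$ and $t>0$, and let $\Lambda=K^{-1}\sum_k\ell_t(X_k)$. Averaging the errors at the $K$ configurations with one effect equal to $t$ and the others zero gives
\[
\alpha\ge E_0\big(\Lambda\,1\{t\notin\J\}\big)\ge\Pb(t-\beta)\Pr\nolimits_0(t\notin\J)-\{\mathrm{var}_0(\Lambda)\}^{1/2}.
\]
By (\ref{eqMoments}), this proves the bound when $\Pb(t-\beta)\ge\alpha$. Otherwise the bound is trivial.

To attain it, draw $\xi$ uniformly from $[0,1]$. Let $C=z_{\alpha/\xi}$ if $\xi>\alpha$, and $C=-\infty$ otherwise, so that $\Pr(C<u)=\psi(u)$. Regard $\Hh(C)$ as empty if its ends cross. By (\ref{eqRandom}), the proof of Proposition \ref{propMany}(i) applies to $\J(C,R)$. Let $\epsilon\to0$ slowly and adjoin $\I_c$. Under $\Pr_0$, the interval $\I_c$ shrinks to $0$, $\Pr_0(W\le R)\to1$, and $\max X_k=\beta+o_p(1)$. As $\psi$ is uniformly continuous, each $t\ge t_0$ is excluded with probability at least $\psi(t-\beta)-o(1)$, uniformly. Negative $t$ is symmetric.
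\end{proof}

This lottery is useful as a benchmark rather than as a method. The fixed multiplier $z_\alpha$ is the largest value it can take.

\subsection{One-sided limits}

In model (\ref{eqModel}), the one-sided limit for $\tau_{\min}$ in Proposition 1 of Hasegawa et al.\ (2020) is $L_0=\min X_k-c_1$. Call a limit $L$ valid if $\Pr(L>\tau_{\min})\le\alpha$ for all effects. Here too, a third version changes the answer.

\begin{proposition}\label{propOne}
(i) If $K=2$, every valid $L\ge L_0$ equals $L_0$ almost surely. (ii) If $K\ge3$, then for every $R>0$ there is an $\epsilon>0$ such that $L_0+\epsilon\,1\{W\le R\}$ is valid and never exceeds the one-sided limit from the primary analysis.
\end{proposition}

\begin{proof}
(i) Suppose not. After relabeling, there are rational numbers $t$ and $\kappa>0$ for which $\mathcal E=\{L>t,\ X_1\le t+c_1,\ X_2>t+c_1+\kappa\}$ has positive probability. Shift so that $t=0$. At effects $(0,\Delta)$, the error is at least $\alpha-\Pr(\mathcal S)+\Pr(\mathcal E)$, where $\mathcal S=\{X_1>c_1\ge X_2\}$. The likelihood ratio against $\Delta=0$ is proportional to $\exp\{\Delta(X_2-\rho X_1)/(1-\rho^2)\}$. Now $X_2-\rho X_1$ is at most $(1-\rho)c_1$ on $\mathcal S$, and at least $(1-\rho)c_1+\kappa$ on $\mathcal E$. So $\Pr(\mathcal E)>\Pr(\mathcal S)$ for large $\Delta$, a contradiction.

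(ii) Take $\tau_1=\tau_{\min}=0$. The error is $\alpha-\Pr(\mathcal S)+\Pr(\mathcal E)$, where now $\mathcal S=\{X_1>c_1,\ L_0\le0\}$ and $\mathcal E=\{-\epsilon<L_0\le0,\ W\le R\}$. For $\epsilon\le1$, the set $\mathcal E$ lies in a fixed compact set $F$ and has volume $O(\epsilon)$. Choose $m_1$ and then $m_2$ so large that both points
\[
x^\pm=x+m_1(1,\rho,\ldots,\rho)\pm\{m_2(0,1,-1,0,\ldots,0)+v\}
\]
lie in $\mathcal S$ for all $x\in F$ and $v\in[0,1]^K$.

Let $f$ be the density of $X$. Because $(1,\rho,\ldots,\rho)$ is the first column of the covariance matrix and $\tau_1=0$, the ratio $f(x^+)f(x^-)/f(x)^2$ does not depend on the effects. By compactness it is at least some $\kappa^2>0$, so $f(x^+)+f(x^-)\ge2\kappa f(x)$. Integrating over $v$ gives $\Pr(\mathcal S)\ge\kappa\sup_Ff$. Hence $\Pr(\mathcal E)\le\Pr(\mathcal S)$ for all effects, once $\epsilon$ is small. Finally, the primary limit exceeds $L_0$ by at least $c_1[1-\{\rho+(1-\rho)/K\}^{1/2}]>0$.
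\end{proof}

Berger (1989) showed that the intersection-union \emph{test} can be uniformly improved even for two means. Part (i) shows that no such improvement carries over to the confidence limit.

\section{Exact randomization inference}\label{secExact}

Return to a matched study in which treatments and versions are assigned by a known randomization. Let $\widehat\tau_k$ be the estimates, and let $\widehat\sigma$ estimate their standard error. Define $\widetilde\I$ as the shortest interval containing $\I_c$ and $[\min L_k(\alpha),\max U_k(\alpha)]$ if $\max\widehat\tau_k-\min\widehat\tau_k\le R\widehat\sigma$, and as $\I_v$ otherwise. This is the analog of $\I_s$, but its coverage rests on a normal approximation. That reliance can be removed.

A hypothesized vector of additive effects $\theta$, together with the data, determines the table of all potential outcomes. Let $a(\theta)$ be the randomization probability, computed from that table, that $\widetilde\I$ misses some $\theta_k$. Let $\I^\dagger$ be the shortest closed interval containing $\widetilde\I$ and all coordinates of every $\theta\in(\I_v)^K$ with $a(\theta)>\alpha$. This is a finite-sample relative of the calibration of Loh (1987).

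Call a sequence of tables with additive effects \emph{regular} if, for fixed $K$ and some $\sigma_n\to0$:
\begin{itemize}
\item the vector of $(\widehat\tau_k-\tau_k)/\sigma_n$ converges in law to the errors in (\ref{eqModel}), and $\widehat\sigma/\sigma_n\to1$ in probability;
\item for $\gamma=\alpha/2$ and $\gamma=\alpha$, the limits $L_k(\gamma)$ and $U_k(\gamma)$ are $\widehat\tau_k\mp z_\gamma\sigma_n+o_p(\sigma_n)$;
\item $\I_c$ lies within $o_p(1)$ of $[\tau_{\min},\tau_{\max}]$.
\end{itemize}
This is the usual large-sample behavior of mean differences of bounded, nondegenerate outcomes in balanced designs with equal standard errors.

\begin{proposition}\label{propExact}
(i) In every finite study, $\I_c\subseteq\I^\dagger\subseteq\I_v$ and $\I^\dagger$ is valid. (ii) Suppose $\J(z_\alpha,R)$ has size less than $\alpha$ in model (\ref{eqModel}), as in Proposition \ref{propMain}. Suppose also that the true tables are regular, and remain so after any uniformly $o(1)$ change in their entries that preserves additivity. Then $\Pr(\I^\dagger=\widetilde\I)\to1$.
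\end{proposition}

\begin{proof}
(i) The inclusions hold by construction. When $\theta$ is the true vector of effects, the imputed table is the true table, so $a(\theta)$ is not random. If $a(\theta)\le\alpha$, then $\widetilde\I$ already has error at most $\alpha$. If $a(\theta)>\alpha$, then $\I^\dagger$ covers the effects whenever $\I_v$ does.

(ii) If the threshold is not met, then $\I^\dagger=\widetilde\I=\I_v$. If it is met, regularity implies that every $\theta\in(\I_v)^K$ is within $o_p(1)$ of the true effects. So for some $\epsilon_n\to0$, outside an event of vanishing probability, all relevant imputed tables are within $\epsilon_n$ of the true table.

Among all additive tables within that distance, choose one that maximizes the error of $\widetilde\I$ to within $o(1)$. The chosen sequence is regular. The event that $\J(z_\alpha,R)$ errs is formed from a fixed number of inequalities comparing an $X_k$, or a difference $X_j-X_k$, with a constant. Convergence to a nonsingular normal law is uniform over such events, and is unaffected by $o_p(1)$ changes in the constants. So the limit superior of the error is at most the size of $\J(z_\alpha,R)$. Eventually, then, $a(\theta)<\alpha$ for all relevant $\theta$, and nothing is added to $\widetilde\I$.
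\end{proof}

The same construction and proof apply with any other multiplier $z_\gamma$, $\gamma\ge\alpha/2$, in place of $z_\alpha$.

\section{Sensitivity to unmeasured biases}\label{secSens}

In a sensitivity analysis, the limits satisfy (\ref{eqLimits}) provided the bias in treatment assignment is at most $\Gamma$ (Rosenbaum 2002, Chapter 4). Proposition \ref{propExact}(i) remains true, with the same proof, if $a(\theta)$ is maximized over the permitted assignment distributions. That computation may be heavy. When $K\ge3$ versions are studied in disjoint matched sets, the following explicit rule is available instead. It needs neither normality nor equal standard errors.

Let $L_{(1)}(\gamma)$ and $L_{(3)}(\gamma)$ be the smallest and third smallest lower limits. Say that the bottom is \emph{crowded} if
\[
L_{(1)}(\alpha)\ge L_{(3)}(\alpha/2)\qquad\text{and}\qquad L_{(1)}(1/2)\ge L_{(3)}(\alpha).
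\]
Define a crowded top by reflection, using the largest and third largest upper limits. For the lower end of the interval, use $\min L_k(\alpha)$ if the \emph{top} is crowded, and $\min L_k(\alpha/2)$ otherwise. For the upper end, use $\max U_k(\alpha)$ if the \emph{bottom} is crowded, and $\max U_k(\alpha/2)$ otherwise. Then adjoin $\I_c$.

\begin{proposition}\label{propSens}
If the $K\ge3$ analyses are independent and satisfy (\ref{eqLimits}), then this interval is valid and is contained in $\I_v$.
\end{proposition}

\begin{proof}
Containment is clear. Let $A_\gamma=\{L_1(\gamma)>\tau_1\}$ and $B_\gamma=\{U_K(\gamma)<\tau_K\}$. Condition on the middle analyses, and let $M(\gamma)=\min_{1<k<K}L_k(\gamma)$, so that $M(\gamma)\le L_{(3)}(\gamma)$. Assign the bottom to state 0 if $M(\alpha)\le\tau_1$, to state 2 if $M(\alpha/2)>\tau_1$, and to state 1 otherwise. Define the state of the top by reflection.

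An error at the lower end always implies $A_\alpha$. In state 0, the lower end cannot err. In state 1, it can err only if the top is crowded, and a crowded bottom implies $A_{1/2}$. In state 2, a crowded bottom implies $A_\alpha$. Parallel statements hold at the top.

If either state is 0, only one end can err, and it does so with probability at most $\alpha$. If both states are 1, an error implies $(A_\alpha\cap B_{1/2})\cup(B_\alpha\cap A_{1/2})$, which has probability at most $\alpha$. If the bottom is in state 2 and the top in state 1, an error at either end implies $A_\alpha$; the reverse case is symmetric. If both states are 2, an error implies $A_{\alpha/2}\cup B_{\alpha/2}\cup(A_\alpha\cap B_\alpha)$. By independence, the probability of this union is nondecreasing in each of the four marginal probabilities, so it is at most $\alpha-\alpha^2/4+\alpha^2/4=\alpha$.
\end{proof}

In model (\ref{eqModel}) with $\rho=0$, an end is crowded when its three most extreme estimates lie within $\eta$ of one another. If the versions do not differ, this has probability tending to one as $K\to\infty$. So this rule also attains the best typical multiplier, $z_\alpha$.

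\section{Discussion: The value of a third version}

The second interval of Hasegawa et al.\ (2020) can be shortened without weakening either of its guarantees. With two versions the gain is small, and Propositions \ref{propSmall} and \ref{propOne} indicate why: the one-sided limit cannot be uniformly raised, and the allocation of $\alpha/2$ to each end is correct to first order. A third version cannot be near both extremes when they are far apart, but it can protect the end to which it is nearer. That is enough to permit the one-sided multiplier at both ends when the estimates agree.

Some questions remain. The optimality results for two-sided intervals concern small $\alpha$ or large $K$; we have not found the interval of least expected length when both are fixed. The explicit thresholds in Proposition \ref{propMain} assume equal standard errors, although Propositions \ref{propExact}(i) and \ref{propSens} do not. Finally, for $K\ge3$, $\rho>0$ and fixed $\alpha$, our only closed-form threshold is the small one in Proposition \ref{propMain}(a). The largest valid threshold must then be found from the two-parameter calculation given by Lemma \ref{lemLFC}.

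\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Bei, X. (2023), ``Inference on union bounds with applications to DiD, RDD, bunching, and structural counterfactuals,'' working paper, Duke University.

Berger, R. L. (1982), ``Multiparameter hypothesis testing and acceptance sampling,'' \textit{Technometrics}, 24, 295--300.

Berger, R. L. (1989), ``Uniformly more powerful tests for hypotheses concerning linear inequalities and normal means,'' \textit{Journal of the American Statistical Association}, 84, 192--199.

Fraser, D. A. S. (1952), ``Confidence bounds for a set of means,'' \textit{Annals of Mathematical Statistics}, 23, 575--585.

Hasegawa, R. B., Deshpande, S. K., Small, D. S. and Rosenbaum, P. R. (2020), ``Causal inference with two versions of treatment,'' \textit{Journal of Educational and Behavioral Statistics}, 45, 426--445. arXiv:1705.03918.

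Imbens, G. W. and Manski, C. F. (2004), ``Confidence intervals for partially identified parameters,'' \textit{Econometrica}, 72, 1845--1857.

Ingster, Y. I. and Suslina, I. A. (2003), \textit{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}, New York: Springer.

Lehmann, E. L. (1952), ``Testing multiparameter hypotheses,'' \textit{Annals of Mathematical Statistics}, 23, 541--552.

Loh, W.-Y. (1987), ``Calibrating confidence coefficients,'' \textit{Journal of the American Statistical Association}, 82, 155--162.

Marshall, A. W. and Olkin, I. (1974), ``Majorization in multivariate distributions,'' \textit{Annals of Statistics}, 2, 1189--1200.

Pearson, E. S. and Hartley, H. O. (1942), ``The probability integral of the range in samples of $n$ observations from a normal population,'' \textit{Biometrika}, 32, 301--310.

Pratt, J. W. (1961), ``Length of confidence intervals,'' \textit{Journal of the American Statistical Association}, 56, 549--567.

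Rosenbaum, P. R. (2002), \textit{Observational Studies} (2nd edition), New York: Springer.

Sampford, M. R. (1953), ``Some inequalities on Mill's ratio and related functions,'' \textit{Annals of Mathematical Statistics}, 24, 130--132.

Simes, R. J. (1986), ``An improved Bonferroni procedure for multiple tests of significance,'' \textit{Biometrika}, 73, 751--754.

Ye, T., Keele, L., Hasegawa, R. and Small, D. S. (2024), ``A negative correlation strategy for bracketing in difference-in-differences,'' \textit{Journal of the American Statistical Association}, 119, 2256--2268. arXiv:2006.02423.

\endgroup

\section*{Appendix: Two inequalities for the normal distribution}

\begin{lemma}\label{lemCalc}
(i) For real $t$ and $x\ge0$, $G(t-x)\le G(t)^{\exp(3x/2)}$. (ii) For $x\ge0$ and $q=2^{-\exp(3x/2)}$, we have $\Phi(1-2x)>2q/(1+q)$.
\end{lemma}

\begin{proof}
(i) The claim is trivial if $t\le x$. Otherwise, it suffices to show that $g=-\log G$ satisfies $-g'/g\ge3/2$ on $(0,\infty)$. Let $\kappa=\sqrt{2/\pi}$. We have $G(t)\le\kappa t$, and convexity gives $\lambda(t)\ge\kappa+\kappa^2t\ge\kappa\{1+G(t)\}$. Using $-\log G\le(1-G)/\sqrt G$ and $1-G=2\Pb$,
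\[
-\frac{g'}{g}=\frac{2\phi}{-G\log G}\ge\frac{\lambda}{\sqrt G}\ge\frac{\kappa(1+G)}{\sqrt G}\ge2\kappa>\frac32 .
\]

(ii) Let $f(x)=-\log\Phi(1-2x)$, so that $0\le f''\le4$. The claim is equivalent to
\[
f(x)+\log\{2-\Phi(1-2x)\}<e^{3x/2}\log2 .
\]
On $[0,1/2]$, the left side is at most the convex function $f(x)+\log(3/2)$, whose values at the endpoints are below $0.58$ and $1.10$. The right side is at least the linear function $(1+3x/2)\log2$, whose values there exceed $0.69$ and $1.21$.

For $x=1/2+s$ with $s\ge0$, use $f(1/2)=\log2$ and $f'(1/2)=2\kappa$. The left side is at most $1.39+1.6s+2s^2$, and the right side is at least $1.46+2.19s+1.64s^2+0.82s^3$. The latter is larger, because $0.59s+0.82s^3\ge0.36s^2$.
\end{proof}

\end{document}
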